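\documentclass[10pt,twocolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-1}
\newtheorem{result}{Result}
\begin{document}

\title{Exact Optical Signatures of a Generalized Cloud of Strings:\\
Shadow Range, Parameter Recovery and Ordering of Einstein Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light propagation around the Letelier--Alencar black hole analytically,
for all values of the coupling $g_s$ and string length $l_s$ that admit an event
horizon. We first determine the exact range of the shadow radius in units of the
Keplerian mass $m$. It extends from $3\sqrt3$ down to an extremal value that
increases strictly with $g_s$, from $4$ to about $5.002$. The allowed range of
shadows therefore contracts at strong coupling, and every black hole with
$g_s^2\ge1/2$ passes the Sgr A* and M87* shadow tests at $1\sigma$, reversing the
trend reported previously. We then solve the inverse problem. At fixed mass and
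shadow, the bending of every scattered ray increases strictly with $g_s$. A single
Einstein ring, or the photon ring exponent, thus fixes both parameters uniquely.
We also prove, at finite distances, that the lens map crosses that of a
Schwarzschild black hole of equal or larger mass at most once. For a distant enough
source and observer, every black hole of the family with $l_s>0$ combines a smaller
shadow with a larger primary ring. Finally, a lower bound on the pericenter
advance gives $g_s<0.024$ for every $l_s$, if the cloud extends to the orbit of S2.
\end{abstract}

\maketitle

\section{Introduction}

Among the predictions of General Relativity, black holes are those in which the
bending of light is most extreme. Photons that pass too close are captured, and
the observer sees a dark region whose edge is set by unstable circular null
orbits \cite{Synge,Luminet}. Since the Event Horizon Telescope (EHT) imaged M87*
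and Sgr A* \cite{EHT}, the size of this region has become a standard test of
black hole metrics \cite{Vagnozzi,PT}. Rays that narrowly escape capture form an
infinite sequence of images \cite{VE,Bozza}. The rate at which these images
approach the shadow has been proposed as a second, independent test
\cite{Wielgus,Salehi}.

Matter around the black hole changes all these observables. A simple example is
Letelier's cloud of radial strings, which produces a solid angle deficit
\cite{Letelier}. Alencar, Landim and Costa Filho generalized it to a source with
tangential pressure, described by a coupling $g_s$ and a length $l_s$
\cite{ALC}. This source can be realized as a string fluid \cite{AC}, and its
horizons and circular orbits were studied numerically in Ref.~\cite{Tidal}.

The optical properties of this geometry were examined by Silva, Junior, Pereira
and S\'aez-Chill\'on G\'omez \cite{SJPS}. They computed the shadow numerically
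and found that the range of $l_s$ allowed by the EHT narrows as $g_s$ grows. They
also obtained the deflection to first order. By ray tracing, they found an
example with a smaller shadow but a larger Einstein ring than Schwarzschild, and
they suggested that several observables are needed to separate $g_s$ from $l_s$.
Their analysis leaves open which shadows are possible, how general the example
is, and whether any set of observables does determine the parameters.

Some of our ingredients are known. Tsukamoto stressed that the mass parameter of
a metric need not be the mass measured by orbits \cite{Tsukamoto}. For a
different, nonminimally coupled string cloud, Alencar et al.\ \cite{ACLOS}
normalized the shadow by the Keplerian mass. They noted that the Letelier shadow
is then independent of the string density, and they estimated a constraint from
the precession of S2. We adopt both ideas. The upper bound of $3\sqrt3$ times
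the mass, and other bounds that follow from energy conditions, are known for
asymptotically flat black holes \cite{YangLu,Bounds}.

In this work, we answer the three questions above for the whole family. The main
tool is that $g_s$ controls the stiffness of an equation of state, while $l_s$
is an integration constant. This lets us compare any two members of the family
without solving for the photon sphere. We obtain the sharp range of the shadow
(Result~\ref{R1}), the unique recovery of the parameters (Result~\ref{R2}), and
the displacement of the lensed images relative to Schwarzschild
(Result~\ref{R3}).

The paper is arranged as follows. Section~\ref{S2} introduces the normalized
metric, and Sec.~\ref{S3} treats the photon sphere. The shadow and the
observational constraints are discussed in Sec.~\ref{S4}. We construct the lens
map in Sec.~\ref{S5} and use it to compare images in Sec.~\ref{S6}.
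Section~\ref{S7} contains our conclusions.

\section{Letelier--Alencar spacetime}\label{S2}

In geometric units, the line element is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$,
with \cite{ALC}
\begin{equation}\label{f}
f=1-\frac{2M}{r}+\frac{g_s^2l_s^2}{r^2}\,
{}_2F_1\!\left(-\tfrac12,-\tfrac14;\tfrac34;-\frac{r^4}{l_s^4}\right).
\end{equation}
Differentiating the hypergeometric series gives
\begin{equation}\label{rf}
(rf)'=1-g_s^2\sqrt{1+l_s^4/r^4}.
\end{equation}
For $g_s\ge1$, the function $rf$ never increases, so no horizon has a static
exterior. We therefore take $0<g_s<1$. At large $r$,
\begin{equation}
rf=(1-g_s^2)r-2(M-\nu g_s^2l_s)+o(1),
\end{equation}
where $\nu=\Gamma(3/4)^2/\sqrt\pi\simeq0.847$. We define
\begin{equation}\label{defs}
\beta=\sqrt{1-g_s^2},\quad k=\frac{g_s^2}{\beta^2},\quad
m=\frac{M-\nu g_s^2l_s}{\beta^2}.
\end{equation}
Note that $k$ increases from $0$ to $\infty$ with $g_s$. In terms of the proper
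time $T=\beta t$ of distant observers and of $F=f/\beta^2$, we have
\begin{gather}
ds^2=-F\,dT^2+\frac{dr^2}{\beta^2F}+r^2d\Omega^2,\label{metric}\\
F=1-\frac{2m}{r}+\frac1r\int_r^\infty\sigma\,dr',\label{F}\\
\sigma=k\left(\sqrt{1+l_s^4/r^4}-1\right).\label{sigma}
\end{gather}
Circular orbits satisfy $r^3(d\phi/dT)^2=r^2F'/2$, which tends to $m$. Thus $m$
is the mass that appears in Kepler's third law.

The function $\sigma$ obeys an equation that does not contain $l_s$,
\begin{equation}\label{eos}
r\sigma'=-2\Pi(\sigma),\qquad
\Pi=\Pi_k\equiv\sigma+\frac{k\sigma}{k+\sigma}.
\end{equation}
This is an equation of state, since $r^2T^\theta{}_\theta=\beta^2\Pi$ and
$-r^2T^t{}_t=g_s^2+\beta^2\sigma$. The function $\Pi_k$ increases strictly with
$k$, from $\Pi_0=\sigma$ to $\Pi_\infty=2\sigma$. For $\Pi_0$, the function $F$
is that of Reissner--Nordstr\"om (RN).

It is useful to allow any nondecreasing $C^1$ function $\Pi$ with
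\begin{equation}\label{class}
\sigma\le\Pi(\sigma)\le2\sigma .
\end{equation}
We call a positive solution of $r\sigma'=-2\Pi$ a \emph{profile}. The Letelier
case $l_s=0$ has $\sigma\equiv0$ and $F=1-2m/r$, and is elementary. For a
profile, $r^2\sigma$ is nonincreasing and $r^4\sigma$ is nondecreasing. The
quantity $J=r^{-1}\int_r^\infty\sigma\,dr'$ depends on $r$ only through
$\sigma$, and therefore satisfies
\begin{equation}\label{Jb}
\sigma/3\le J(\sigma)\le\sigma .
\end{equation}
For the profile \eqref{sigma}, taking $\sigma$ as the integration variable gives
\begin{equation}\label{J}
J(\sigma)=\int_0^\sigma
\left[\frac{\sigma(\sigma+2k)}{x(x+2k)}\right]^{1/4}dx-\sigma .
\end{equation}

The horizons follow from $(rF)'=1-\sigma$. The function $rF$ is strictly convex
and tends to $+\infty$ at both ends. Its minimum lies at the radius $r_e$ where
$\sigma=1$. Hence an event horizon $r_h\ge r_e$ exists if and only if
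\begin{equation}\label{re}
r_e\le\frac{2m}{1+J(1)},
\end{equation}
with equality in the extremal case. In particular, $m>0$ and $r_e\le3m/2$.
Equation \eqref{F} also gives $r_h\le2m$. Since $l_s^4=r_e^4(1+2k)/k^2$, the
Letelier--Alencar black holes are those with
\begin{equation}\label{le}
0\le l_s\le l_e\equiv\frac{2m\,(1+2k)^{1/4}}{\sqrt k\,[1+J(1)]}.
\end{equation}
From now on we consider only black holes.

\section{Null geodesics and photon orbits}\label{S3}

Let $E$ be the photon energy conjugate to $T$, and $L$ its angular momentum. The
radius on the screen of a distant observer is $R=L/E=\beta b$, where $b$ is the
impact parameter defined with $t$. With $u=1/r$, equatorial rays satisfy
\begin{equation}\label{orbit}
\left(\frac{du}{d\phi}\right)^2=\beta^2\left(\frac1{R^2}-u^2F\right).
\end{equation}
Circular orbits are the zeros of $N=2F-rF'=3F-1+\sigma$. We find
\begin{equation}\label{Lam}
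(rN)'=2\Lambda,\qquad \Lambda=1-\sigma-\Pi(\sigma).
\end{equation}
Because $\Lambda$ increases with $r$ and tends to $1$, the function $rN$ is
convex and unbounded. At the horizon, $N=\sigma(r_h)-1\le0$. If equality holds
there, then $\Lambda(r_h)<0$. In both cases $N$ has exactly one zero $r_c>r_h$,
and $\Lambda_c\equiv\Lambda(r_c)>0$. The photon sphere is thus unique and
unstable.

Write $\sigma_c=\sigma(r_c)$ and $J_c=J(\sigma_c)$. The condition
$3F(r_c)=1-\sigma_c$ gives the photon sphere radius and the shadow radius
$R_{sh}=r_c/\sqrt{F(r_c)}$ in the form
\begin{equation}\label{rc}
r_c=\frac{6m}{2+\sigma_c+3J_c},\qquad
R_{sh}^2=\frac{3r_c^2}{1-\sigma_c}.
\end{equation}

We will need a bound on $\sigma_c$. For $r\le r_c$ we have
$\sigma\ge\sigma_cr_c^2/r^2$, so
\begin{equation}
\begin{split}
\frac{r_c(1-\sigma_c)}3&=\int_{r_h}^{r_c}(1-\sigma)\,dr\\
&\le\int_{r_h}^{r_c}\!\left(1-\frac{\sigma_cr_c^2}{r^2}\right)dr
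\le r_c(1-\sqrt{\sigma_c})^2 .
\end{split}
\end{equation}
The last step maximizes over the lower limit. Dividing by $1-\sqrt{\sigma_c}$
and using Eqs.~\eqref{Jb} and \eqref{rc}, we obtain
\begin{equation}\label{quarter}
\sigma_c\le\tfrac14,\qquad 2m\le r_c\le3m .
\end{equation}
For every black hole of mass $m$, it follows that
\begin{equation}\label{max}
R_{sh}^{-2}=\max_{r\ge2m}\,F/r^2 .
\end{equation}

\section{Shadow radius}\label{S4}

\subsection{Exact range}

Consider two profiles with the same $m$ and with $\Pi_1<\Pi_2$ on $(0,1)$. Let
$a$ be a radius beyond which at least one of the $\sigma_i$ is smaller than $1$.
We claim that
\begin{equation}\label{cross}
F_1(a)\ge F_2(a)\ \Longrightarrow\ F_1>F_2\ \text{for all } r>a .
\end{equation}
Indeed, at any zero of $\sigma_1-\sigma_2$ in $(a,\infty)$, Eq.~\eqref{eos}
gives $(\sigma_1-\sigma_2)'>0$. So this difference vanishes at most once,
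passing from negative to positive. Now
\begin{equation}
r(F_1-F_2)=\int_r^\infty(\sigma_1-\sigma_2)\,dr' .
\end{equation}
If this integral is nonnegative at $a$, the integrand cannot be negative on all
of $(a,\infty)$. It is then negative on $(a,r_*)$ and positive on
$(r_*,\infty)$, for some $r_*\ge a$. The integral increases on the first
interval and is positive from $r_*$ on, which proves Eq.~\eqref{cross}.

We now study $s=R_{sh}/m$. At fixed $m$ and $k$, the function $F$ increases
pointwise with $l_s$. By Eq.~\eqref{max}, $s$ decreases strictly from $3\sqrt3$
at $l_s=0$ to a value $s_e(k)$ at $l_s=l_e$.

Next, take two extremal black holes with equal $m$ and $\Pi_1<\Pi_2$ on $(0,1)$.
Let $a$ be the horizon radius of the second. Extremality gives $F_1\ge0$
everywhere, so $F_1(a)\ge0=F_2(a)$. Equations \eqref{cross} and \eqref{max} then
imply $R_{sh,1}<R_{sh,2}$. Thus $s_e$ increases strictly with $k$. At fixed
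$r_e$, the profile depends continuously on $k\in[0,\infty]$ and is bounded by
$r_e^2/r^2$ for $r\ge r_e$. Hence $s_e$ is continuous up to both endpoints.

Three extremal profiles can be solved explicitly. Put $x=r_c/r_e$ and use
Eqs.~\eqref{re} and \eqref{rc}.

(i) For $\Pi=\sigma$, we have $F=(1-m/r)^2$ and $s=4$.

(ii) For $\Pi=2\sigma$, we have $J=\sigma/3$, $r_e=3m/2$ and $x^4-2x^3+1=0$.
The root $x>1$ solves $x^3=x^2+x+1$, so $x\simeq1.8393$ and
\begin{equation}\label{sinf}
s=s_\infty\equiv\frac{3x}{2}\sqrt{\frac{3}{1-x^{-4}}}\simeq5.002 .
\end{equation}

(iii) For $\Pi=3\sigma/2$, we have $J=\sigma/2$, $r_e=4m/3$ and
$4x^3-9x^2+5=0$. Then $x=(5+\sqrt{105})/8$ and
$s=\frac43x\sqrt{3/(1-x^{-3})}\simeq4.758$.

For $k\ge1$ we have $\Pi_k>3\sigma/2$ on $(0,1)$, so case (iii) bounds $s_e(k)$
from below. We have proved the following.

\begin{result}\label{R1}
For each $0<g_s<1$, the ratio $s=R_{sh}/m$ is a strictly decreasing function of
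$l_s/m$, and its range is exactly $[s_e(k),3\sqrt3]$. The lower edge $s_e$
increases continuously and strictly with $g_s$. Its limits are $4$ as $g_s\to0$
and $s_\infty\simeq5.002$ as $g_s\to1$. For $g_s^2\ge1/2$, one has $s_e>4.75$.
\end{result}

\subsection{Constraints from Sgr A* and M87*}

The $1\sigma$ intervals used in Ref.~\cite{SJPS} are $[4.55,5.22]$ for Sgr A*
and $[4.26,6.03]$ for M87*. There they are applied to $R_{sh}/M$. The mass in
these ratios comes from stellar dynamics, so the appropriate quantity is $s$. By
Result~\ref{R1}, \emph{every} black hole with $g_s^2\ge1/2$ then lies inside
both intervals. The set of $l_s/l_e$ allowed by the shadow is the whole interval
$[0,1]$ at strong coupling, and it is restricted only at weaker coupling.

As an example, take $g_s=0.5$ and $l_s=2M$, for which $r_c\simeq2.023M$
\cite{SJPS}. Equations \eqref{sigma} and \eqref{rc} give $\sigma_c\simeq0.133$
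and $R_{sh}\simeq3.76M$, which appears to be excluded by Sgr A*. However,
$m\simeq0.769M$, and $s\simeq4.90$ is near the center of the interval.

An upper limit on $g_s$ comes instead from the stellar orbits, which precess in
a conical geometry. We derive a bound that covers all $l_s$. Write
$F=1-2mu+\delta(u)$ and $\epsilon=kl_s^4$. From Eqs.~\eqref{F} and
\eqref{sigma}, $\delta(0)=\delta_u(0)=0$ and
\begin{equation}
0\le\delta_{uu}=\frac{2\epsilon u^2}{\sqrt{1+l_s^4u^4}}\le2\epsilon u^2 .
\end{equation}
Integration gives $\delta_u\le2\epsilon u^3/3$, $\delta\le\epsilon u^4/6$ and
$(u^2\delta)_{uu}\le5\epsilon u^4$.

Consider a bound orbit with turning points $u_1<u_2=1/r_p$, and set
$p=2/(u_1+u_2)$. Assume that $r_p\ge10m$ and
$\kappa\equiv\epsilon/(mr_p)^2\le1$. With $Y=(L^{-2}+u^2)F$, the orbit obeys
\begin{equation}
\begin{split}
(du/d\phi)^2&=\beta^2\,[Y(u_1)-Y(u)]\\
&=\beta^2(u-u_1)(u_2-u)\,C(u),
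\end{split}
\end{equation}
where $C=Y[u_1,u_2,u]$ is the second divided difference. Put
$u=p^{-1}+\frac12(u_2-u_1)\cos\chi$, and let brackets denote the average over
$\chi$. By Jensen's inequality, the angle between successive pericenters obeys
\begin{equation}
\Theta=\frac{2\pi}{\beta}\langle C^{-1/2}\rangle
\ge\frac{2\pi}{\beta}\langle C\rangle^{-1/2}.
\end{equation}
A second divided difference is half the second derivative at an intermediate
point. Therefore
\begin{equation}
\langle C\rangle\le1-\frac{6m}{p}+\frac{\epsilon u_2^2}{L^2}
+\frac52\epsilon u_2^4 .
\end{equation}
The condition $Y(u_1)=Y(u_2)$, together with $F(u_2)<F(u_1)<1$, gives
$L^{-2}\le[p(m-\epsilon u_2^3/3)]^{-1}$. The last two terms are then at most
$(30/29)\kappa m/p$ and $\kappa m/(2p)$. Thus
$\langle C\rangle\le1-(6-2\kappa)m/p$, and
\begin{equation}\label{prec}
\Theta-2\pi\ge\pi g_s^2+\frac{6\pi m}{p}\left(1-\frac\kappa3\right).
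\end{equation}
The existence of a horizon controls $\kappa$. Since
$\epsilon=r_e^4(1+g_s^{-2})$ and $r_e\le3m/2$,
\begin{equation}\label{kap}
\kappa\le\frac{81}{16}\left(1+g_s^{-2}\right)\frac{m^2}{r_p^2}.
\end{equation}

For S2, $r_p>2700m$ and $6\pi m/p\simeq12.1$ arcmin. The measured advance is
$f_{SP}=1.10\pm0.19$ times this value \cite{GRAVITY}. We assume that the cloud
reaches the orbit, neglect other extended mass, and identify $f_{SP}$ with
$(\Theta-2\pi)/(6\pi m/p)$. If $g_s^2\ge5\times10^{-4}$, Eq.~\eqref{kap} gives
$\kappa<1.4\times10^{-3}$. The $2\sigma$ limit $f_{SP}\le1.48$ in
Eq.~\eqref{prec} then requires $g_s^2<5.4\times10^{-4}$. In either case,
\begin{equation}\label{gb}
g_s<0.024\quad\text{for every } l_s .
\end{equation}
For comparison, the shadow analysis of Ref.~\cite{SJPS} allows values up to
$g_s\simeq0.78$.

With Eq.~\eqref{gb}, the shadow limits the product $g_sl_s$. Equations \eqref{f}
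and \eqref{rf} give
\begin{equation}
rf=r-2M+\frac{g_s^2l_s^2}{r}
-g_s^2\!\int_0^r\!\frac{\sqrt{x^4+l_s^4}-l_s^2}{x^2}\,dx ,
\end{equation}
and the integrand is at most $1$. With $q=\sqrt k\,l_s$ and $\nu\sqrt k<0.02$,
we obtain $F\ge1-2(m+0.02q)/r+q^2/r^2$. If $q\ge0.86m$, then
$F(2.45m)>0.2928$, and Eq.~\eqref{max} gives $s<4.53$. The $1\sigma$ interval of
Sgr A* therefore requires $g_sl_s<0.86m$.

\section{Light deflection}\label{S5}

\subsection{Lens map at finite distances}

Outside the photon sphere, we define
\begin{equation}
y=\sqrt F,\quad v=\frac yr,\quad w=\frac{dv}{du}=y-ry',\quad H=\frac1w .
\end{equation}
Since $w=N/(2y)>0$, the variable $v$ increases inward, from $0$ to
$v_c=1/R_{sh}$. A static observer sees a ray at the angle $\vartheta$ given by
$\sin\vartheta=Rv(r_O)$ \cite{PT}. We therefore describe the observer and the
source by their optical distances $D_O=1/v(r_O)$ and $D_S=1/v(r_S)$, which may
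be infinite. For a ray with a turning point between them, Eq.~\eqref{orbit}
gives the swept angle
\begin{equation}\label{Phi}
\Phi(R)=\frac1\beta\sum_{X=O,S}\int_{R/D_X}^1\frac{H(x/R)\,dx}{\sqrt{1-x^2}},
\end{equation}
for $R_{sh}<R<\min(D_O,D_S)$. All images below are understood to be formed by
such rays. An image is a solution of $\Phi(R)=\Phi_0$, where $\Phi_0$ is fixed
by the source direction and the winding number. Einstein rings correspond to
$\Phi_0=\pi,3\pi,\dots$

We now derive an equation for $w$. From the definitions,
\begin{equation}\label{syw}
rF'=2y(y-w),\qquad \sigma=1+2yw-3y^2 .
\end{equation}
Moreover, $d\ln v/d\ln r=-w/y$ and $w'=-ry''$. Using $(r^2F')'=2\Pi$, we find
\begin{gather}
\frac{dw}{d\ln v}=-\frac Qw,\label{dw}\\
\begin{split}
Q&=(y-w)^2+rF'-\Pi\\
&=(y-w)(3y-w)-\Pi(\sigma).
\end{split}\label{Q}
\end{gather}
Up to a positive factor, $-Q$ is the Gaussian curvature used in the
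Gauss--Bonnet method \cite{GW}.

The function $r^2F'-r\Pi$ is nondecreasing, because its derivative is
$\Pi-r\,d\Pi/dr\ge0$. At the photon sphere, Eq.~\eqref{quarter} gives
$rF'=\frac23(1-\sigma_c)\ge\frac12\ge\Pi$. Hence $rF'\ge\Pi$ and $F'>0$ for all
$r\ge r_c$, so that
\begin{equation}\label{pos}
y>w,\qquad Q>0 .
\end{equation}
It follows that $H$ increases strictly from $H(0)=1$. By Eq.~\eqref{Phi}, $\Phi$
decreases strictly with $R$, and each $\Phi_0$ gives at most one image.

At the photon sphere, $w=0$ and $Q=\Lambda_c$. Equation \eqref{dw} then yields
\begin{equation}\label{near}
w^2\sim2\Lambda_c\ln(v_c/v)\qquad(v\to v_c).
\end{equation}
This gives the usual logarithmic divergence \cite{Bozza},
$\Phi\sim-(\pi/\gamma)\ln(R/R_{sh}-1)$, with
\begin{equation}\label{gamma}
\gamma=\pi\beta\sqrt{\Lambda_c}.
\end{equation}
Asymptotically, each additional half orbit brings an image closer to the shadow
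by the factor $e^{-\gamma}$.

\subsection{Weak-field expansion}

For small $u$, $F=1-2mu+kl_s^4u^4/6+O(u^8)$. By Lagrange inversion of
$v=u\sqrt F$, the coefficient of $v^n$ in $H$ equals that of $u^n$ in
$F^{-(n+1)/2}$. At infinite distances, Eq.~\eqref{Phi} becomes
\begin{equation}\label{weak}
\begin{split}
\beta\Phi={}&\pi+\frac{4m}{R}+\frac{15\pi m^2}{4R^2}+\frac{128m^3}{3R^3}\\
&+\frac{\pi\,(3465m^4-10kl_s^4)}{64R^4}+O(R^{-5}).
\end{split}
\end{equation}
For $l_s=0$, the right-hand side is the Schwarzschild series \cite{KP}. Its
first two terms reproduce the deflection $\Phi-\pi$ of Ref.~\cite{SJPS}. The
dependence on $l_s$ found there is thus absorbed entirely into $m$. An
independent effect of $l_s$ first appears at fourth order.

\section{Optical appearance}\label{S6}

\subsection{Black holes with the same shadow}

We now ask whether two different clouds can produce the same observables.
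Consider two profiles with the same $m$, the same $R_{sh}$, and $\Pi_1<\Pi_2$ on
$(0,1)$. We compare them in three steps.

First, Eq.~\eqref{max} gives $F_1(r_{c1})\ge F_2(r_{c1})$ and
$F_1(r_{c2})\le F_2(r_{c2})$. By Eq.~\eqref{cross}, the first inequality implies
\begin{equation}\label{F12}
F_1>F_2\quad\text{for } r>r_{c1}.
\end{equation}
The second then forces $r_{c2}\le r_{c1}$. Since $\sigma_c=1-3r_c^2/R_{sh}^2$,
we have $\sigma_{c2}\ge\sigma_{c1}$, and Eq.~\eqref{Lam} gives
\begin{equation}\label{L12}
\Lambda_{c2}<\Lambda_{c1}.
\end{equation}

Second, fix $v\in(0,v_c)$ and let $r_i(v)$ be the corresponding radii. By
Eq.~\eqref{F12}, $\sqrt{F_2}/r$ is smaller than $v$ at $r=r_1(v)$. This function
decreases for $r>r_{c2}$, so $r_2(v)<r_1(v)$. As $y=vr$, we conclude that
$y_2(v)<y_1(v)$.

Third, suppose that $w_1=w_2=w$ at some $v\in(0,v_c)$. At fixed $w$ and for
$y>w$, the expression for $\sigma$ in Eq.~\eqref{syw} decreases with $y$, while
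$(y-w)(3y-w)$ increases. Hence $\sigma_2>\sigma_1$ and
$\Pi_2(\sigma_2)>\Pi_1(\sigma_1)$, and Eq.~\eqref{Q} gives $Q_2<Q_1$. By
Eq.~\eqref{dw},
\begin{equation}
\frac{d(w_2-w_1)}{d\ln v}=\frac{Q_1-Q_2}{w}>0
\end{equation}
at every such point. So if $w_2\ge w_1$ at some $v$, then $w_2>w_1$ at all
larger $v<v_c$. But Eqs.~\eqref{near} and \eqref{L12} show that $w_2<w_1$ near
$v_c$. Therefore
\begin{equation}\label{H12}
H_2(v)>H_1(v)\quad\text{for all } 0<v<v_c .
\end{equation}

Now take two Letelier--Alencar black holes with equal $m$ and $R_{sh}$, and with
$k_1<k_2$. Then $\beta_2<\beta_1$. If $s<3\sqrt3$, Eqs.~\eqref{L12} and
\eqref{H12} apply. If $s=3\sqrt3$, both have $l_s=0$ and share the same $H$ and
$\Lambda_c$. In both cases, Eqs.~\eqref{Phi} and \eqref{gamma} give
$\Phi_2>\Phi_1$ and $\gamma_2<\gamma_1$. Once $k$ is known, Result~\ref{R1}
fixes $l_s$.

We can also determine which pairs $(s,\gamma)$ occur. By Result~\ref{R1}, a
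given $s\in(4,3\sqrt3]$ is realized for all $k>0$ if $s\ge s_\infty$. Otherwise
it is realized for $0<k\le k_*$, where $s_e(k_*)=s$. Along this family $r_e$ is
continuous in $k$, down to $k=0$, because $s$ is jointly continuous and strictly
monotonic in $r_e$. The exponent $\gamma$ is then continuous too, since $r_c$ is
a simple zero of $N$. As $k\to\infty$, $\gamma\le\pi\beta\to0$. As $k\to0$,
$\gamma$ tends to the RN value
\begin{equation}\label{gRN}
\gamma_+=\pi\sqrt{1-2\sigma_0},\qquad
s=\frac{3\sqrt3}{(1+2\sigma_0)\sqrt{1-\sigma_0}},
\end{equation}
where $0\le\sigma_0<1/4$.

\begin{result}\label{R2}
Fix $m$, $R_{sh}$, $D_O$ and $D_S$. As $g_s$ increases, $\Phi(R)$ increases
strictly at every $R$, and $\gamma$ decreases strictly. Consequently, the mass
and the shadow determine $(g_s,l_s)$ uniquely when supplemented by either
$\gamma$ or the radius of one image with known $\Phi_0$.

The map $(g_s,l_s/m)\mapsto(s,\gamma)$ is a bijection onto the region
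\[
4<s\le3\sqrt3,\quad \gamma>0,\quad \gamma_-(s)\le\gamma<\gamma_+(s).
\]
Here $\gamma_-=0$ for $s\ge s_\infty$. For $s<s_\infty$, $\gamma_-$ is the
exponent of the extremal black hole with $k=k_*$.
\end{result}

A measurement outside this region would exclude the entire family. Applying
Eq.~\eqref{L12} with $\Pi_1=\Pi_0$ also gives the explicit optical bound
$g_s^2\le1-\gamma^2/\gamma_+(s)^2$.

\subsection{Einstein rings compared with Schwarzschild}

Finally, we compare a black hole with $l_s>0$ to a Schwarzschild black hole of
any mass $\mu\ge m$. Quantities of the latter carry the subscript $\mu$. We use
the same $D_O,D_S>3\sqrt3\mu$ in both geometries, so equal $R$ means equal
observed angle. The choices $\mu=m$ and $\mu=M$ are both included whenever
$M\ge m$, as in the example of Sec.~\ref{S4}.

Let $z=1-w/y=(r^2F'/2)\,v/y^3$, which lies in $(0,1)$. Equations \eqref{dw} and
\eqref{Q} give
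\begin{equation}\label{eta}
\eta\equiv\frac{d\ln H}{d\ln v}=\frac{z(2+z)}{(1-z)^2}-\frac{\Pi}{w^2}.
\end{equation}
Fix $0<v<1/(3\sqrt3\mu)$. Since $F>F_\mu$ and $r_\mu(v)>3\mu\ge r_c$, we have
$r(v)>r_\mu(v)$ and hence $y>y_\mu$. Also $r^2F'/2$ increases to $m\le\mu$. Thus
$z<z_\mu$ and $\eta<\eta_\mu$, so the ratio $\rho=H/H_\mu$ satisfies
$d\rho/dv<0$. Note that $\eta_\mu$ increases with $v$, because
$z_\mu=\mu/(r-2\mu)$ does.

To pass from $H$ to $\Phi$, we use a monotone-ratio argument of the kind
familiar from total positivity \cite{Karlin}. Define
\begin{equation}
A_\tau(R)=\int_{\tau R}^1\frac{H_\mu(x/R)\,dx}{\sqrt{1-x^2}}
\end{equation}
for $0\le\tau<1/R$, and $A_\tau=0$ for larger $\tau$. Differentiation gives
\begin{equation}\label{dA}
-R\,\partial_R\ln A_\tau=
\frac{\tau R}{\sqrt{1-\tau^2R^2}}\,\frac{H_\mu(\tau)}{A_\tau}+\bar\eta_\tau .
\end{equation}
Here $\bar\eta_\tau$ is the mean of $\eta_\mu(x/R)$ over $\tau R<x<1$, weighted
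by the integrand of $A_\tau$. Both terms increase with $\tau$, since $H_\mu$ and
$\eta_\mu$ increase while $A_\tau$ decreases. Hence $A_\tau/A_{\tau'}$ is
nonincreasing in $R$ whenever $\tau\ge\tau'$.

Let $\tau_1\le\tau_2$ be the two numbers $1/D_O$ and $1/D_S$. We substitute
$H=\rho H_\mu$ in Eq.~\eqref{Phi} and integrate by parts. The result is
\begin{gather}
\frac{\beta\Phi}{\Phi_\mu}=\rho(\tau_1)
+\int_{\tau_1}^{1/R}\frac{d\rho}{d\tau}\,P(\tau,R)\,d\tau,\label{ratio}\\
P=\frac{A_\tau+A_{\max(\tau,\tau_2)}}{A_{\tau_1}+A_{\tau_2}} .
\end{gather}
For $\tau\ge\tau_2$, we have $2/P=A_{\tau_1}/A_\tau+A_{\tau_2}/A_\tau$. For
$\tau<\tau_2$, we have
\begin{equation}
1-P=\frac{1-A_\tau/A_{\tau_1}}{1+A_{\tau_2}/A_{\tau_1}} .
\end{equation}
In both cases $P$ is nonincreasing in $R$. Its support $\tau<1/R$ also shrinks
strictly as $R$ grows. Since $d\rho/d\tau<0$, Eq.~\eqref{ratio} shows that
$\Phi/\Phi_\mu$ increases strictly with $R$.

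As $R\to3\sqrt3\mu$, $\Phi_\mu$ diverges while $\Phi$ stays finite, because
$R_{sh}<3\sqrt3\mu$. The ratio therefore starts from zero. At infinite
distances, it tends to $1/\beta>1$ as $R\to\infty$. We can then choose $R_1$
with $\Phi(R_1)>\Phi_\mu(R_1)>\pi$. These inequalities persist for all
sufficiently large finite distances. For such distances the two curves cross at
some $R_\times<R_1$, with a common value $\Phi_\times>\pi$. Since both curves
are decreasing, we reach the following conclusion.

\begin{result}\label{R3}
Let $0<g_s<1$, $0<l_s\le l_e$ and $\mu\ge m$. The shadow is smaller than the
Schwarzschild one. The ratio $\Phi/\Phi_\mu$ increases strictly from zero on
$3\sqrt3\mu<R<\min(D_O,D_S)$, so the two lens maps cross at most once.

For all sufficiently large $D_O$ and $D_S$ they do cross, at a swept angle
$\Phi_\times>\pi$. Images with $\Phi_0<\Phi_\times$, including the primary
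Einstein ring, lie outside their Schwarzschild counterparts. Images with
$\Phi_0>\Phi_\times$ lie inside them.
\end{result}

The behavior seen in one example in Ref.~\cite{SJPS} is therefore shared by the
whole family, and the displacement changes sign exactly once along the sequence
of images. Its outward part comes from the solid angle deficit. Indeed, $H\ge1$
in Eq.~\eqref{Phi} shows that the primary ring satisfies
\begin{equation}
\arcsin\frac R{D_O}+\arcsin\frac R{D_S}\ge\pi(1-\beta).
\end{equation}
At fixed $D_S/D_O$, its angular size stays bounded away from zero as the
distances grow, unlike that of the Schwarzschild ring.

\section{Summary and conclusion}\label{S7}

We have analyzed the optical signatures of the Letelier--Alencar black hole over
its full parameter range. The analysis rests on the equation of state
\eqref{eos}, whose stiffness increases with $g_s$.

We first found the exact range of the shadow in units of the Keplerian mass. It
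contracts from $(4,3\sqrt3]$ at weak coupling to $[s_\infty,3\sqrt3]$ at strong
coupling. Present shadow measurements therefore exclude no black hole with
$g_s^2\ge1/2$. The pericenter advance of S2 gives $g_s<0.024$ for all $l_s$,
and the shadow then gives $g_sl_s<0.86m$. These two numbers rely on the
published orbital fit and on the assumptions stated in Sec.~\ref{S4}. They do
not come from a new fit to the data.

We then showed that black holes with equal mass and shadow have strictly ordered
lens maps. One further ring measurement removes the degeneracy, and we
identified all attainable pairs of shadow size and photon ring exponent. This is
a uniqueness statement for exact data, and it does not address the precision
required in practice. We also proved that the lens map crosses the Schwarzschild
one at most once. Low-order images move outward and high-order images move
inward.

Apart from the factor $\beta$, the comparisons use only the monotonicity of
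$\Pi$ and Eq.~\eqref{class}. They thus extend to other string fluids in this
class, such as the charged cloud of strings that forms the single-function
branch of Refs.~\cite{AC,ACLOS}. Whether similar orderings survive rotation
remains open.

\end{document}
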